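\documentclass[aps,prd,twocolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Vector Meson Photoproduction with Arbitrary Regge Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Regge model of light vector meson photoproduction without parametrizing its residues. The Pomeron, tensor, pseudoscalar and axial-vector contributions are obtained in closed form from the spin-density matrix elements (SDMEs) at each momentum transfer. A helicity-conserving Pomeron is possible if and only if the two circular SDMEs lie on an ellipse fixed by the nine linear ones. For any Pomeron vertex, linear data at two energies obey three residue-independent sum rules and determine the circular SDMEs up to a common sign. We also derive the exact kinematic domain of the eleven SDMEs, and illustrate the results with a GlueX data point.
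\end{abstract}

\maketitle

\section{Introduction}

The spin dependence of light vector meson photoproduction is now measured with high precision at Jefferson Lab. GlueX has published the nine spin-density matrix elements (SDMEs) accessible with linear polarization for the $\rho^0$~\cite{GlueXrho} and the $\phi$~\cite{GlueXphi} at $E_\gamma\simeq 8.5$~GeV. CLAS has extracted the two circular SDMEs of the $\omega$ at lower energies~\cite{CLAS}, and an elliptically polarized beam gives access to all eleven at once~\cite{GM}.

In the Regge description of $\gamma(\lambda_\gamma)\,p(\lambda)\to V(\lambda_V)\,p(\lambda')$, each exchange contributes the product of a photon vertex, a propagator and a nucleon vertex. The theory fixes the energy dependence and the phase of this product. It leaves the $t$ dependence of the vertices open, and models supply it by an ansatz.

Mathieu {\it et al.}~\cite{JPAC} used exponential residues, constant flip couplings and a helicity-conserving Pomeron. They fitted six parameters and neglected axial-vector exchange. Their prediction follows the GlueX $\rho^0$ data qualitatively up to $-t\simeq0.5$~GeV$^2$~\cite{GlueXrho}. Soh~\cite{Soh} improved the description with a dipole Pomeron and twenty parameters, and obtained quite different circular SDMEs. Another fit omits the Pomeron altogether~\cite{NoPom}. Such fits do not show which conclusions come from the exchanges and which from the ansatz.

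Less is known without an ansatz. Ringland and Thews~\cite{RT} gave a density-matrix test for a single pole. Necessary positivity conditions are found in Refs.~\cite{SSW,KT,Artru}. The reconstruction of amplitudes was studied in Refs.~\cite{Smith,Guo,GM}. Closest to our work, Glazier and Mathieu~\cite{GM} inverted the GlueX SDMEs numerically and inferred the circular ones, keeping one of the two nucleon spin transitions.

Here we keep both transitions and invert the Regge model analytically. The amplitudes we treat include those of Ref.~\cite{JPAC} and the high-energy limit of those of Ref.~\cite{Soh}, for all values of their parameters. They also allow axial-vector exchange and helicity flip by the Pomeron. The conditions we find are necessary and sufficient, so they cannot be strengthened without assuming more about the residues.

Section~\ref{sec:model} defines the model and solves its unnatural part. Section~\ref{sec:inv} gives the kinematic domain of the SDMEs and solves the natural part, first at one energy and then at two. Section~\ref{sec:data} applies the formulas to a GlueX bin, and Section~\ref{sec:concl} concludes. Conventions are collected in Appendix~\ref{app:frame}, the domain is derived in Appendix~\ref{app:sdme}, and the unnatural vertices are given in Appendix~\ref{app:HEL}.

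\section{Regge model with arbitrary residues}\label{sec:model}

The $s$-channel helicity amplitudes are
\begin{align}\label{eq:model}
{\cal M}_{\substack{\lambda_V,\lambda_\gamma\\ \lambda',\lambda}}
=\sum_E T^E_{\lambda_V\lambda_\gamma}(t)\,R^E(s,t)\,B^E_{\lambda'\lambda}(t),
\end{align}
with $E=\mathbb P,f_2,a_2,\pi,\eta,a_1,f_1$. We absorb all real $t$-dependent factors in the vertices. An even-signature pole then has $R^E=(-i\hat s)^{\alpha_E(t)}$, where $\hat s=s/s_0$, and an odd-signature pole has an extra factor $i$~\cite{Collins}. Our assumptions are the following.
\begin{enumerate}
\item[(i)] Only the leading order in $s$ is kept for each exchange. The vertices are real and independent of $s$.
\item[(ii)] Each of the pairs $(f_2,a_2)$, $(\pi,\eta)$ and $(a_1,f_1)$ shares a trajectory, denoted by $\alpha_{\mathbb R}$, $\alpha_\pi$ and $\alpha_A$.
\item[(iii)] The pseudoscalar photon vertex has the helicity structure of the $\gamma V\pi$ coupling, with arbitrary strength.
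\end{enumerate}
Reference~\cite{JPAC} makes the same assumptions for the exchanges it retains. Otherwise the vertices are arbitrary functions of $t$, and from now on $t$ is fixed.

Let $N_m$ and $U_m$ be the natural and unnatural amplitudes with $\lambda_\gamma=1$ and $\lambda_V=m$. Each has two components, nucleon nonflip and flip (Appendix~\ref{app:frame}). We divide them by $\sqrt{\cal N}$, where ${\cal N}=\frac12\sum|{\cal M}|^2\propto(s-m_p^2)^2\,d\sigma/dt$, and form
\begin{align}\label{eq:cart}
(n_x,n_y,n_z)=(N_1-N_{-1},\,N_1+N_{-1},\,-\sqrt2N_0).
\end{align}
The $u_i$ are formed from the $U_m$ in the same way. Summing over nucleon helicities gives the $3\times3$ matrices
\begin{align}
G^N_{ij}&=\sum n_in_j^*, & S&=\re G^N,\nonumber\\
G^U_{ij}&=\sum u_iu_j^*, & Q&=\re G^U,
\end{align}
with $\tr S+\tr Q=2$. Define $d_i=\im(G^N_{iy}+G^U_{iy})$ and $\rho^\mp=\rho^0\mp\rho^1$. The eleven helicity-frame SDMEs are then equivalent to
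\begin{subequations}\label{eq:dict}
\begin{align}
S_{xx}&=\rho^-_{11}-\rho^-_{1-1}, & Q_{xx}&=\rho^+_{11}-\rho^+_{1-1},\\
S_{yy}&=\rho^+_{11}+\rho^+_{1-1}, & Q_{yy}&=\rho^-_{11}+\rho^-_{1-1},\\
S_{zz}&=\rho^-_{00}, & Q_{zz}&=\rho^+_{00},\\
S_{xz}&=-\sqrt2\re\rho^-_{10}, & Q_{xz}&=-\sqrt2\re\rho^+_{10},\\
d_x&=2\im\rho^3_{1-1}, & d_z&=2\sqrt2\im\rho^3_{10},
\end{align}
together with
\begin{align}
S_{xy}-Q_{xy}&=-2\im\rho^2_{1-1},\\
S_{zy}-Q_{zy}&=-2\sqrt2\im\rho^2_{10}.
\end{align}
\end{subequations}
Linear polarization thus measures $S$ and $Q$ completely, except that two pairs of entries appear only as differences. The unnatural part of the model separates them.

\subsection{Unnatural exchanges}

Pseudoscalar exchange flips the nucleon helicity and axial-vector exchange conserves it (Appendix~\ref{app:HEL}). The two do not interfere, and each has a single phase. Hence $G^U$ is real and
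\begin{align}\label{eq:Q}
Q=\sigma\,\bm w\bm w^T+\bm v\bm v^T,\quad
\bm w=(\cos\theta_q,1,\sin\theta_q).
\end{align}
Here $\cos\theta_q=(m_V^2+t)/(m_V^2-t)$ and $\sin\theta_q\ge0$. The number $\sigma\ge0$ is the pseudoscalar strength, and the real vector $\bm v$ is the axial-vector contribution.

Let the subscript $\parallel$ denote restriction to the indices $x,z$, and suppose that the measured block $Q_\parallel$ is positive definite. The matrix $Q_\parallel-\sigma\bm w_\parallel\bm w_\parallel^T$ must be singular. Its determinant is $(1-\sigma\bm w_\parallel^TQ_\parallel^{-1}\bm w_\parallel)\det Q_\parallel$, so
\begin{subequations}\label{eq:Usol}
\begin{align}
\sigma&=1/(\bm w_\parallel^TQ_\parallel^{-1}\bm w_\parallel),\\
\bm v_\parallel\bm v_\parallel^T&=Q_\parallel-\sigma\bm w_\parallel\bm w_\parallel^T,\label{eq:vpar}\\
v_y^2&=Q_{yy}-\sigma .
\end{align}
\end{subequations}
The right side of Eq.~\eqref{eq:vpar} is singular, and it is positive on the direction orthogonal to $\bm w_\parallel$. A real $\bm v_\parallel$ therefore exists. The unnatural part has a solution if and only if
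\begin{align}\label{eq:Ucond}
Q_{yy}\ge\sigma ,
\end{align}
and its only observable ambiguity is the sign of $v_y$ relative to $\bm v_\parallel$. Without axial-vector exchange one has simply $Q=Q_{yy}\bm w\bm w^T$.

In both cases Eq.~\eqref{eq:Q} supplies $Q_{xy}$ and $Q_{zy}$. The nine linear SDMEs then give all of $S$, and the circular ones give $d_i=\im G^N_{iy}$. When the sign ambiguity is present, the conditions below are required for one of its two choices.

\subsection{Natural exchanges}

We resolve the two nucleon components along the nucleon vertex of the Pomeron and orthogonal to it. Up to a common phase, the natural amplitudes in these two directions are
\begin{align}
\nu\,(z\bm\beta^{\mathbb P}+\bm\beta^{(1)})\quad\text{and}\quad\nu\,\bm\beta^{(2)},
\end{align}
where $\nu=|R^{\mathbb R}|/\sqrt{\cal N}$ and $z=R^{\mathbb P}/R^{\mathbb R}$. The three real vectors $\bm\beta$ contain nine residue functions. Every pair $\bm\beta^{(1)},\bm\beta^{(2)}$ arises from factorized $f_2$ and $a_2$ terms, provided their nucleon vertices are not parallel. Once those vertices are specified, the two terms are separated by a linear transformation.

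For simple poles,
\begin{align}
z=\hat s^{\Delta}e^{-i\pi\Delta/2},\qquad \Delta=\alpha_{\mathbb P}-\alpha_{\mathbb R}.
\end{align}
We need only $\im z\neq0$, so a dipole Pomeron is covered as well. We trade the residues for the real vectors
\begin{align}\label{eq:fgh}
\bm f&=\nu(\bm\beta^{(1)}+\bm\beta^{\mathbb P}\re z),\nonumber\\
\bm g&=\nu\bm\beta^{\mathbb P}\im z,\qquad \bm h=\nu\bm\beta^{(2)}.
\end{align}
This change of variables is invertible. Let $L$ be the matrix with columns $\bm f,\bm g,\bm h$. Since $G^N=(\bm f+i\bm g)(\bm f-i\bm g)^T+\bm h\bm h^T$, the observables are
\begin{align}\label{eq:master}
S=LL^T,\qquad \bm j\equiv\bm f\times\bm g=(d_z,\,j_y,\,-d_x).
\end{align}
The component $j_y$ is not measured. The natural part of the model is solved by finding $L$ from Eq.~\eqref{eq:master}.

\section{Inversion procedure}\label{sec:inv}

\subsection{Kinematic domain}

To see what the Regge model adds, we first determine what is allowed without it. Put $c_i=S_{iy}-Q_{iy}+id_i$ for $i=x,z$. {\it Eleven SDMEs arise from parity-conserving amplitudes on a spin-$\frac12$ target if and only if $S_{yy},Q_{yy}\ge0$, the blocks $S_\parallel$ and $Q_\parallel$ are positive semidefinite, and}
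\begin{align}\label{eq:domain}
|\bm c\cdot\bm r|\le\sqrt{S_{yy}\,\bm r^TS_\parallel\bm r}+\sqrt{Q_{yy}\,\bm r^TQ_\parallel\bm r}
\end{align}
{\it for every real $\bm r=(r_x,r_z)$.} The proof is in Appendix~\ref{app:sdme}. The statement involves only measured quantities and holds at any energy.

Equation~\eqref{eq:domain} implies every valid inequality among these SDMEs, and it is strictly stronger than the conditions from $2\times2$ minors used in Ref.~\cite{Artru}. For example, take $Q=0$, $S_{yy}=1$, $S_\parallel=\mathrm{diag}(\frac12,\frac12)$ and $\bm c=(\frac14,\frac23)$. All principal $2\times2$ minors of $S$ are positive, in both the Cartesian and the helicity basis. Yet Eq.~\eqref{eq:domain} fails at $\bm r=\bm c$, because $|\bm c|^2=73/144>1/2$.

For given linear SDMEs, Eq.~\eqref{eq:domain} is the exact region open to the circular ones. If it is not empty, it contains $d_x=d_z=0$. Kinematics alone can therefore never predict a nonzero circular signal. Such a prediction needs dynamical input, for instance the single nucleon transition of Ref.~\cite{GM} or the Regge phases used below.

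\subsection{One energy}

The sum rules of this and the next subsection hold for all residues. For sufficiency and uniqueness, and wherever $S^{-1}$ appears, we assume the generic case of positive definite $S$.

Let $\bm e$ be a prescribed direction of the Pomeron photon vertex. {\it The model reproduces $S$, $d_x$ and $d_z$ if and only if, for some real $j_y$,}
\begin{align}\label{eq:one}
\bm j\cdot\bm e=0,\qquad \bm j^TS\bm j=\det S .
\end{align}
{\it For this $\bm j$ the solution is}
\begin{align}\label{eq:sol}
\bm g=\frac{\bm e}{\sqrt{\bm e^TS^{-1}\bm e}},\quad
\bm h=\frac{S\bm j}{\sqrt{\det S}},\quad
\bm f=\frac{S(\bm g\times\bm h)}{\sqrt{\det S}},
\end{align}
{\it and it is unique up to the unobservable signs of $\bm h$ and of the pair $(\bm f,\bm g)$.}

The first condition is necessary because $\bm j$ is orthogonal to $\bm g$. The second is necessary because $L^T\bm j=(0,0,\det L)$, whose squared length is $\det S$.

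Conversely, assume Eq.~\eqref{eq:one} and define $\bm f,\bm g,\bm h$ by Eq.~\eqref{eq:sol}. Then $S^{-1/2}\bm g$ and $S^{-1/2}\bm h$ are orthogonal unit vectors. The identity $M\bm a\times M\bm b=(\det M)(M^{-1})^T(\bm a\times\bm b)$ shows that their cross product is $S^{-1/2}\bm f$. Thus $S^{-1/2}L$ is a rotation, so $LL^T=S$ and $\det L=\sqrt{\det S}$. Multiplying $L^T(\bm f\times\bm g)=(0,0,\det L)$ by $L$ gives
\begin{align}\label{eq:Sj}
S(\bm f\times\bm g)=(\det L)\,\bm h .
\end{align}
The right side equals $S\bm j$, and hence $\bm f\times\bm g=\bm j$.

For uniqueness, note that $S^{-1/2}L$ is orthogonal for any solution. This fixes the length of $\bm g$. Equation~\eqref{eq:Sj} fixes $\pm\bm h$, orthogonality fixes $\pm\bm f$, and $\bm f\times\bm g=\bm j$ ties the sign of $\bm f$ to that of $\bm g$.

A helicity-conserving Pomeron has $\bm e=(1,1,0)$, so that $j_y=-d_z$. Equation~\eqref{eq:one} becomes a single sum rule,
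\begin{multline}\label{eq:ellipse}
(S_{xx}+S_{yy}-2S_{xy})\,d_z^2-2(S_{xz}-S_{yz})\,d_xd_z\\
+S_{zz}\,d_x^2=\det S .
\end{multline}
This is an ellipse in the plane of the two circular SDMEs. It contains no residue, trajectory or cross section.

The ellipse is never empty. Any linear SDMEs with positive definite $Q_\parallel$ and $S$ that obey Eq.~\eqref{eq:Ucond} are therefore reproduced exactly with a helicity-conserving Pomeron. Linear data at one energy can test that hypothesis only in combination with an ansatz. The ellipse also avoids the origin, so the circular signal cannot vanish. Since its left side is quadratic in the $d_i$, Eq.~\eqref{eq:ellipse} can alternatively be used to measure the degree of circular polarization. This extends the polarimetry of Ref.~\cite{GM} to two nucleon transitions.

The vector $\bm g$ is the same at every point of the ellipse. The ratio of the pure Pomeron cross section to the full one, $|z|^2|\bm g|^2/[2(\im z)^2]$, is thus fixed by the linear SDMEs. For simple poles,
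\begin{align}\label{eq:frac}
\frac{d\sigma_{\mathbb P}/dt}{d\sigma/dt}
=\frac{1}{\sin^2(\pi\Delta/2)\;\bm e^TS^{-1}\bm e},\quad \bm e=(1,1,0).
\end{align}

If $\bm e$ is left free, only the quadratic equation $\bm j^TS\bm j=\det S$ for $j_y$ remains. Let $C_{ij}=S_{yy}S_{ij}-S_{iy}S_{jy}$ for $i,j=x,z$, and let $\bm d=(d_x,d_z)$. The minimum of $\bm j^TS\bm j$ over $j_y$ is $(\bm d^TC^{-1}\bm d)\det S$. A real root therefore exists precisely when $\bm d^TC^{-1}\bm d\le1$. This is the Schwarz inequality $|\sum_i r_iG^N_{iy}|^2\le S_{yy}\bm r^TS_\parallel\bm r$, which all natural amplitudes obey. With an unrestricted Pomeron vertex, data at one energy do not test the natural exchanges at all.

They do bound the Pomeron helicity flip. The fraction of the Pomeron cross section with $\lambda_V\ne\lambda_\gamma$ is the squared sine of the angle between $\bm e$ and $(1,1,0)$. Since $\bm e$ may be any direction orthogonal to $\bm j$, the sharp bound is
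\begin{align}\label{eq:flip}
\frac{d\sigma_{\mathbb P}^{\rm flip}/dt}{d\sigma_{\mathbb P}/dt}\ge\min\frac{(j_x+j_y)^2}{2|\bm j|^2},
\end{align}
where the minimum is over the two roots $j_y$.

\subsection{Two energies}

Let primes denote quantities at a second energy $s'$ and the same $t$. Define
\begin{align}
\xi=\frac{\re z'-\re z}{\im z},\quad
\zeta=\frac{\im z'}{\im z},\quad
\gamma=\frac{\nu^2}{\nu'^2}.
\end{align}
For simple poles, $\gamma=(s/s')^{2\alpha_{\mathbb R}}{\cal N}'/{\cal N}$ and
\begin{align}\label{eq:xizeta}
\zeta=(s'/s)^\Delta,\qquad \xi=(1-\zeta)\cot(\pi\Delta/2).
\end{align}
By Eq.~\eqref{eq:fgh}, $\sqrt\gamma\,(\bm f',\bm g',\bm h')=(\bm f+\xi\bm g,\,\zeta\bm g,\,\bm h)$. It follows that $\gamma d_i'=\zeta d_i$ and
\begin{align}\label{eq:evol}
\gamma S'=LKL^T,\qquad
K=\begin{pmatrix}1&\xi&0\\ \xi&\xi^2+\zeta^2&0\\0&0&1\end{pmatrix}.
\end{align}
To obtain $\gamma Q'$, the two terms of Eq.~\eqref{eq:Q} are multiplied by $(s'/s)^{2(\alpha_\pi-\alpha_{\mathbb R})}$ and $(s'/s)^{2(\alpha_A-\alpha_{\mathbb R})}$. The trace condition then fixes $\gamma$. The solution~\eqref{eq:sol} thus predicts the cross section and all eleven SDMEs at every other energy.

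We now let the Pomeron vertex be arbitrary and use linear polarization only. {\it The model reproduces $S$ and $S'$ if and only if the eigenvalues of $\gamma S^{-1}S'$ are $1$, $\kappa_+$ and $\kappa_-$, where}
\begin{align}\label{eq:spec}
\kappa_+\kappa_-=\zeta^2,\qquad \kappa_++\kappa_-=1+\xi^2+\zeta^2 .
\end{align}
Indeed, $S=LL^T$ holds exactly when $L=S^{1/2}O$ with $O$ orthogonal. Equation~\eqref{eq:evol} then reads
\begin{align}\label{eq:OKO}
\gamma\,S^{-1/2}S'S^{-1/2}=OKO^T .
\end{align}
Two real symmetric matrices are related in this way if and only if they have the same eigenvalues. The left side is similar to $\gamma S^{-1}S'$, and the eigenvalues of $K$ are $1$ and $\kappa_\pm$.

The twelve entries of $S$ and $S'$ therefore obey three sum rules. The predicted eigenvalues contain no residue, so they are the same for $\rho^0$ and $\omega$. The method is analogous to the generalized eigenvalue analysis of lattice correlators~\cite{LW}, with $\ln s$ in place of time. The new feature is the signature phase, which enters through $\xi$ and keeps $\kappa_\pm$ from being pure powers of $s'/s$. For example, the trajectories of Ref.~\cite{JPAC} give $\Delta=0.58-0.7\,t/\mathrm{GeV}^2$. At $t=-0.2$~GeV$^2$ and $s'=2s$, the eigenvalues must be $0.95$, $1$ and $2.86$.

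The eigenvectors give the nine residues. From Eq.~\eqref{eq:spec},
\begin{align}\label{eq:inter}
(\kappa_+-1)(1-\kappa_-)=\xi^2 ,
\end{align}
so the three eigenvalues are distinct when $\xi\ne0$. Let the columns of $O_1$ and $O_2$ be unit eigenvectors of the left side of Eq.~\eqref{eq:OKO} and of $K$, in the same order. All solutions are
\begin{align}
L=S^{1/2}O_1\,\mathrm{diag}(\pm1,\pm1,\pm1)\,O_2^T .
\end{align}
Two remain after the unobservable signs are removed. They differ by an orthogonal mixing of $\bm f$ and $\bm g$ with determinant $-1$, and so have opposite $\bm j$.

The circular SDMEs can be found without diagonalizing anything. Put $D=\gamma S'-S$. For $\xi\neq0$, Eq.~\eqref{eq:evol} gives $D=\xi(\tilde{\bm f}\bm g^T+\bm g\tilde{\bm f}^T)$ with $\tilde{\bm f}=\bm f+(\xi^2+\zeta^2-1)\bm g/(2\xi)$. Since $d_i=g_i\tilde f_y-\tilde f_ig_y$, expanding the products yields
\begin{align}\label{eq:circ}
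\xi^2d_id_j=D_{iy}D_{jy}-D_{yy}D_{ij},\qquad i,j=x,z.
\end{align}
This determines $\im\rho^3_{10}$ and $\im\rho^3_{1-1}$ up to a common sign.

For simple poles, even the trajectories and cross sections can be eliminated. Let $k_-\le k_0\le k_+$ be the eigenvalues of $S^{-1}S'$. Equation~\eqref{eq:inter} shows that $k_0=1/\gamma$. Equations~\eqref{eq:xizeta} and \eqref{eq:spec} then become
\begin{subequations}\label{eq:free}
\begin{gather}
\Delta=\frac{\ln(k_+k_-/k_0^2)}{2\ln(s'/s)},\\
(k_+-k_0)(k_0-k_-)=\big(\sqrt{k_+k_-}-k_0\big)^2\cot^2\frac{\pi\Delta}{2}.
\end{gather}
\end{subequations}
The first line measures $\alpha_{\mathbb P}-\alpha_{\mathbb R}$ from SDMEs alone. The second tests the relation between phase and energy dependence with no free parameter.

For a helicity-conserving Pomeron, the evolution is simplest in the three natural components fitted in Ref.~\cite{JPAC}. These are $\rho^N_{00}=S_{zz}/2$, $\re\rho^N_{10}=-S_{xz}/(2\sqrt2)$ and $\rho^N_{1-1}=(S_{yy}-S_{xx})/4$. Setting $g_x=g_y$ and $g_z=0$ in Eq.~\eqref{eq:evol} gives $D_{zz}=0$, $D_{xz}=-\xi d_z$ and $D_{yy}-D_{xx}=2\xi d_x$. Hence, for $m=0,-1$,
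\begin{align}\label{eq:line}
\left.\frac{\re\rho^N_{1m}}{\rho^N_{00}}\right|_{s'}
=\left.\frac{\re\rho^N_{1m}+\xi\im\rho^3_{1m}}{\rho^N_{00}}\right|_{s}.
\end{align}
This relation fixes the signs of the circular SDMEs too, and it needs neither $S^{-1}$ nor Eq.~\eqref{eq:Usol}. For simple poles, $\xi$ vanishes at $\Delta=1$. The curves of each ratio at different energies must therefore cross there. With the trajectories above, the crossing is at $-t=0.6$~GeV$^2$.

\section{Comparison with data}\label{sec:data}

We illustrate the formulas with the GlueX $\rho^0$ bin at $t=-0.7278$~GeV$^2$, which was also used in Ref.~\cite{GM}. It lies beyond the range in which the model of Ref.~\cite{JPAC} describes the data. The numbers below come from substituting the central values of Table~\ref{tab:data}. We perform no fit and do not propagate the errors.

\begin{table}[htb]
\caption{GlueX $\rho^0$ SDMEs at $t=-0.7278$~GeV$^2$~\cite{GlueXrho}, as listed in Ref.~\cite{GM}, with statistical and systematic errors added in quadrature. The right columns follow from Eq.~\eqref{eq:dict}.\label{tab:data}}
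\begin{tabular}{lr|lr}
\hline
$\rho^0_{00}$ & $0.0873(52)$ & $S_{xx}$ & $0.93425$\\
$\re\rho^0_{10}$ & $0.0257(17)$ & $S_{yy}$ & $0.85145$\\
$\rho^0_{1-1}$ & $-0.0211(21)$ & $S_{zz}$ & $0.13690$\\
$\rho^1_{00}$ & $-0.0496(61)$ & $S_{xz}$ & $-0.08726$\\
$\rho^1_{11}$ & $-0.0203(48)$ & $Q_{xx}$ & $0.02065$\\
$\re\rho^1_{10}$ & $-0.0360(33)$ & $Q_{yy}$ & $0.01905$\\
$\rho^1_{1-1}$ & $0.4365(120)$ & $Q_{zz}$ & $0.03770$\\
$\im\rho^2_{10}$ & $0.0179(37)$ & $Q_{xz}$ & $0.01457$\\
$\im\rho^2_{1-1}$ & $-0.4119(102)$ & $\re c_x$ & $0.82380$\\
 & & $\re c_z$ & $-0.05063$\\
\hline
\end{tabular}
\end{table}

Both $Q_\parallel$ and $S_{yy}S_\parallel-(\re\bm c)(\re\bm c)^T$ are positive definite, so the data lie in the kinematic domain. Taking $\bm r$ along the axes in Eq.~\eqref{eq:domain} gives the model-independent limits
\begin{align}
|\im\rho^3_{10}|\le0.13,\qquad|\im\rho^3_{1-1}|\le0.20 .
\end{align}

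With $m_\rho=0.775$~GeV we have $\cos\theta_q=-0.096$ and $\sigma=0.024$. This exceeds $Q_{yy}$ by $0.005$, so the central values slightly miss Eq.~\eqref{eq:Ucond}. The difference is less than half the error on $\rho^1_{1-1}$, which enters $Q_{yy}$ with unit weight. We therefore set $v_y=0$. Then $S_{xy}=0.8215$, $S_{yz}=-0.0267$ and $\det S=0.0132$, and $S$ is positive definite.

A helicity-conserving Pomeron with degenerate $f_2$ and $a_2$ thus reproduces the natural part of this bin exactly. The failure of the original parametrization here does not call for further natural exchanges. We find $1/(\bm e^TS^{-1}\bm e)=0.83$, and with $\Delta=1.089$ the Pomeron ratio of Eq.~\eqref{eq:frac} is $0.85$.

For $X=\im\rho^3_{10}$ and $Y=\im\rho^3_{1-1}$, Eq.~\eqref{eq:ellipse} predicts
\begin{align}
87X^2+52XY+42Y^2\simeq1 .
\end{align}
The circular signal should therefore be of order $0.1$. The shape of the ellipse depends on the small difference $S_{xx}+S_{yy}-2S_{xy}=0.14$, so a quantitative test will need the experimental covariance matrix.

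Finally we extrapolate to $s'=2s$, or $E_\gamma\simeq17.5$~GeV, where $\zeta=2.128$ and $\xi=0.160$. Equation~\eqref{eq:evol} gives
\begin{align}
\gamma\tr S'=\tr S+2\xi\,\bm f\cdot\bm g+(\xi^2+\zeta^2-1)|\bm g|^2 .
\end{align}
Here $|\bm g|^2=1.662$ and $(\bm f\cdot\bm g)^2\le\bm g^TS\bm g-|\bm g|^4=0.086$. The right side therefore stays within $0.1$ of $7.83$ on the whole ellipse. Since $\gamma S'_{zz}=S_{zz}$, the longitudinal share $S_{zz}/\tr S$ of the natural cross section must fall from $0.071$ to between $0.017$ and $0.018$.

\section{Conclusions}\label{sec:concl}

We have replaced the fitted residues of the Regge model of vector meson photoproduction by an exact inversion that includes axial-vector exchange and both nucleon transitions. At one energy, the whole content of a helicity-conserving Pomeron is the sum rule~\eqref{eq:ellipse}. If it holds, Eq.~\eqref{eq:sol} gives the natural residues. If it fails, Eq.~\eqref{eq:flip} gives the least Pomeron helicity flip that the model requires. For an arbitrary Pomeron vertex, linear data at two energies obey Eq.~\eqref{eq:spec} and predict the circular SDMEs through Eq.~\eqref{eq:circ}. The domain~\eqref{eq:domain} holds independently of Regge theory.

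The Regge results rest on assumptions (i)--(iii). They do not cover nonfactorizing cuts, lower trajectories or corrections in $1/s$. The inversion also loses precision when $S$ is nearly singular, as it is close to the forward direction; Eq.~\eqref{eq:line} is then the more practical test. Because the residues are free, reproducing one set of linear SDMEs is not evidence for the model. Its tests are the sum rules, which we have not confronted with data. They require all eleven SDMEs at one energy, or precise linear SDMEs at two.

\appendix

\section{Frames}\label{app:frame}

We use the helicity frame and the conventions of Ref.~\cite{SSW}. The $y$ axis is normal to the production plane, and $|\pm1\rangle=\mp(|x\rangle\pm i|y\rangle)/\sqrt2$. With nucleon labels suppressed,
\begin{align}
N_m,\,U_m=\frac{{\cal M}_{m,1}\pm(-1)^{m-1}{\cal M}_{-m,-1}}{2\sqrt{\cal N}} .
\end{align}
Parity conservation is equivalent to
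\begin{align}
N_{m;-\lambda',-\lambda}&=(-1)^{\lambda-\lambda'}N_{m;\lambda'\lambda},\nonumber\\
U_{m;-\lambda',-\lambda}&=-(-1)^{\lambda-\lambda'}U_{m;\lambda'\lambda}.
\end{align}
Each $N_m$ and $U_m$ is therefore an unconstrained vector in $\mathbb C^2$, and products $NU^*$ cancel in the sum over nucleon helicities. These statements are exact. High energy is needed only to identify the two sets with the naturality of the exchange.

In the Cartesian basis, with rows for the meson and columns for the photon, the normalized amplitude is
\begin{align}
\begin{pmatrix} n_x&-iu_x\\ iu_y&n_y\\ n_z&-iu_z\end{pmatrix}.
\end{align}
We contract it with the photon polarization $(\epsilon_x,\epsilon_y)$ and with the unit decay vector $(r_x,r_y,r_z)$. For $\omega\to3\pi$ the latter is the normal to the decay plane. Writing $\bm r=(r_x,r_z)$ and squaring, we obtain the decay distribution
\begin{align}\label{eq:W}
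\tfrac{4\pi}{3}W={}&|\epsilon_x|^2(\bm r^TS_\parallel\bm r+Q_{yy}r_y^2)\nonumber\\
&+|\epsilon_y|^2(\bm r^TQ_\parallel\bm r+S_{yy}r_y^2)\nonumber\\
&+2r_y\re(\epsilon_x\epsilon_y^*\,\bm c\cdot\bm r).
\end{align}
The SDMEs are defined by
\begin{subequations}
\begin{align}
\tfrac{4\pi}{3}W^{0,1}={}&\rho^{0,1}_{11}(r_x^2+r_y^2)-\rho^{0,1}_{1-1}(r_x^2-r_y^2)\nonumber\\
&+\rho^{0,1}_{00}r_z^2-2\sqrt2\re\rho^{0,1}_{10}\,r_xr_z,\\
\tfrac{4\pi}{3}W^{2,3}={}&2r_y\big(\im\rho^{2,3}_{1-1}\,r_x+\sqrt2\im\rho^{2,3}_{10}\,r_z\big).
\end{align}
\end{subequations}
The polarizations $(1,0)$, $(0,1)$, $(1,1)/\sqrt2$ and $(1,i)/\sqrt2$ give $W=W^0-W^1$, $W^0+W^1$, $W^0-W^2$ and $W^0+W^3$, respectively. Comparing coefficients with Eq.~\eqref{eq:W} yields Eq.~\eqref{eq:dict}.

\section{Spin-Density Matrix Elements}\label{app:sdme}

We prove that the conditions stated with Eq.~\eqref{eq:domain} are necessary and sufficient. The result is related to the theorems of Calder\'on on biquadratic forms~\cite{Calderon} and of Woronowicz on positive maps~\cite{Woronowicz}. Here parity and the two-dimensional nucleon space must also be respected, so we give a direct argument.

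\subsection{Necessity}

Amplitudes give $W\ge0$. Setting $\epsilon_x$ or $\epsilon_y$ to zero in Eq.~\eqref{eq:W} gives the conditions on $S_\parallel$, $Q_\parallel$, $S_{yy}$ and $Q_{yy}$. By homogeneity the vectors need not be normalized. Choose the phase of $\epsilon_x\epsilon_y^*$ to make the last term as negative as possible, and divide by $|\epsilon_x\epsilon_yr_y|$. This gives
\begin{align}
2|\bm c\cdot\bm r|\le a\,\bm r^TS_\parallel\bm r+\frac{S_{yy}}{a}
+b\,Q_{yy}+\frac{\bm r^TQ_\parallel\bm r}{b},
\end{align}
where $a=|\epsilon_x/(\epsilon_yr_y)|$ and $b=|\epsilon_xr_y/\epsilon_y|$ are independent positive numbers. The infimum over $a$ and $b$ is Eq.~\eqref{eq:domain}.

\subsection{Sufficiency}

We first split $\bm c$ into a natural and an unnatural part. Let $\Gamma$ be the real $2\times2$ matrix with rows $\re\bm c$ and $\im\bm c$. Let $A_1=(S_{yy}S_\parallel)^{1/2}$ and $A_2=(Q_{yy}Q_\parallel)^{1/2}$. Equation~\eqref{eq:domain} states that $|\Gamma\bm r|\le|A_1\bm r|+|A_2\bm r|$. We claim that
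\begin{align}\label{eq:split}
\Gamma=K_1A_1+K_2A_2
\end{align}
for real matrices $K_l$ of operator norm at most one.

Matrices of this form make up a compact convex set. For a real matrix $Z$, put $P_l=(Z^TA_l^2Z)^{1/2}$. By the singular value decomposition, the maximum of $\tr(K_lA_lZ)$ is $\tr P_l$. By the separation theorem, it is enough to show that $\tr(\Gamma Z)\le\tr P_1+\tr P_2$ for every $Z$.

Two positive semidefinite matrices can be diagonalized by one congruence. Hence $P_l=\sum_k\mu_{lk}\bm a_k\bm a_k^T$ for a common basis $\bm a_k$ and numbers $\mu_{lk}\ge0$. Let $\bm a^k$ be the dual basis and set $\bm r_k=Z\bm a^k$. Then $Z=\sum_k\bm r_k\bm a_k^T$ and $|A_l\bm r_k|=|P_l\bm a^k|=\mu_{lk}|\bm a_k|$. Therefore
\begin{align}
\tr(\Gamma Z)&=\sum_k\bm a_k\cdot\Gamma\bm r_k
\le\sum_k(\mu_{1k}+\mu_{2k})|\bm a_k|^2\nonumber\\
&=\tr P_1+\tr P_2 ,
\end{align}
which proves Eq.~\eqref{eq:split}. Reading the rows of $K_lA_l$ as real and imaginary parts, we obtain $\bm c=\bm c^{(1)}+\bm c^{(2)}$ with $|\bm c^{(l)}\cdot\bm r|\le|A_l\bm r|$.

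We now construct the amplitudes. If $S_{yy}>0$, the last inequality says that
\begin{align}
S_\parallel-\re(\bm c^{(1)}\bm c^{(1)\dagger})/S_{yy}
\end{align}
is positive semidefinite. Being $2\times2$, it equals $\bm b_1\bm b_1^T+\bm b_2\bm b_2^T$ for two real vectors. In an orthonormal basis of the nucleon space $\mathbb C^2$, take
\begin{align}
n_y=\big(\sqrt{S_{yy}},\,0\big),\quad
n_i=\Big(\frac{c^{(1)}_i}{\sqrt{S_{yy}}},\,b_{1i}+ib_{2i}\Big).
\end{align}
These amplitudes reproduce $S_{yy}$ and $S_\parallel$, and give $G^N_{iy}=c^{(1)}_i$. If $S_{yy}=0$, then $\bm c^{(1)}=0$ and the terms containing it are omitted. The same construction with $Q$ and $-\bm c^{(2)*}$ gives unnatural amplitudes with $G^U_{yi}=-c^{(2)}_i$. Since $c_i=G^N_{iy}-G^U_{yi}$, all eleven SDMEs are reproduced.

\section{High-Energy Limit}\label{app:HEL}

At leading order in $s$, the $\gamma V\pi$ coupling gives~\cite{JPAC}
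\begin{align}
U_1:U_0:U_{-1}=1:-\sqrt2\,\tau:\tau^2,\quad \tau=\sqrt{-t}/m_V .
\end{align}
By Eq.~\eqref{eq:cart}, $\bm u\propto(1-\tau^2,\,1+\tau^2,\,2\tau)=(1+\tau^2)\bm w$.

The pseudoscalar nucleon vertex $\bar u\gamma_5u$ is proportional to $\sqrt{-t}\,\delta_{\lambda',-\lambda}$ in this limit. The axial-vector trajectories couple through $\bar u\gamma^\mu\gamma_5u$, whose contraction with the photon momentum has a leading term proportional to $2\lambda s\,\delta_{\lambda'\lambda}$~\cite{IW}. The two families thus occupy orthogonal nucleon components. Within each family the propagator is common, so the real residues add. This gives Eq.~\eqref{eq:Q}.

\end{document}
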